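# The minimax rate for testing the shape of a point cloud

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sample of $n$ points is drawn uniformly from an unknown set $S\subset\mathbb R^d$, $d\ge2$. Data-driven reconstructions of $S$ rest on deciding for which radii $S$ is $r$-convex. We determine how small a departure from this shape condition can be detected. Under rolling conditions, and with any fixed margin in the radius, the minimax separation rate in measure is exactly $n^{-8/(3d+5)}$. This is polynomially faster than the rate $n^{-2/(d+1)}$ for estimating $S$. The optimal test has guaranteed level in finite samples, uses no regularity constant of $S$, and yields an optimal selector of the radius. A variant handles unknown Lipschitz densities. The lower bound also shows that testing convexity of a planar figure from labelled points requires order $\epsilon^{-4/3}$ samples, even with two-sided error.

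**Keywords:** support estimation, $r$-convexity, convexity test, minimax separation rate.

## 1. Introduction

Set estimation is concerned with recovering a compact set $S\subset\mathbb R^d$ from independent observations $\mathcal X_n=\{X_1,\dots,X_n\}$ whose distribution has support $S$. One may think of tracing the shore of a lake from points scattered over the water. The best way to do so depends on the shape of the lake, and that shape must be judged from the same points.

With no information on $S$, the sample can be dilated, as in Devroye and Wise (1980). For convex $S$, the convex hull is more accurate. An intermediate condition replaces half-spaces by balls. Write $B_\gamma(x)$ and $B_\gamma[x]$ for the open and closed balls of radius $\gamma$ and centre $x$. The *$\gamma$-convex hull* $C_\gamma(A)$ is the complement of the union of all open balls of radius $\gamma$ that miss $A$, and $A$ is *$\gamma$-convex* if $C_\gamma(A)=A$. The hull increases with $\gamma$, and closed convex sets are $\gamma$-convex for every $\gamma$.

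Errors will be measured by $d_\mu(A,A')=\mu(A\triangle A')$, where $\mu$ is Lebesgue measure. For smooth $\gamma$-convex supports, $C_\gamma(\mathcal X_n)$ has error of order $n^{-2/(d+1)}$, see Rodríguez-Casal (2007) and Arias-Castro et al. (2019). This order cannot be improved, see Mammen and Tsybakov (1995).

The admissible radii are unknown in practice. Rodríguez-Casal and Saavedra-Nieves (2016) select the largest radius whose hull contains no abnormally large empty ball, building on Janson (1987) and Berrendero et al. (2012). They then shrink it by a fixed factor. Rodríguez-Casal and Saavedra-Nieves (2019) formulate this as a test of $\gamma$-convexity and allow Lipschitz densities. Tests of convexity were given by Delicado et al. (2014) and Aaron et al. (2017). These works prove consistency against fixed alternatives. To our knowledge, the smallest detectable departure has not been determined in any dimension $d\ge2$. It governs how much foreign area a data-driven hull may include without the data revealing it.

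We show that this departure has volume of exact order
$$\varepsilon_n=n^{-8/(3d+5)}.$$
In the plane this is $n^{-8/11}$, whereas $S$ can only be located to within $n^{-2/3}$. The gap is specific to the sampling model. In Gaussian white noise, testing convexity of a signal is as hard as estimating the signal, up to logarithms (Juditsky and Nemirovski, 2002).

The dents to be detected are far thinner than a maximal spacing, whose radius is of order $(\log n/n)^{1/d}$. Occasionally, however, two observations fall on opposite rims of a dent, and the hull then bridges it. No single bridge can be recognized. Our test pools thin regions under all short boundary edges and looks for a deficit of fresh observations there.

The lower bound also applies when points are sampled inside and outside $S$ and carry labels. For planar figures, Berman et al. (2016a) proved that order $\epsilon^{-4/3}$ samples are necessary and sufficient to test convexity at distance $\epsilon$, if convex figures may never be rejected. For general tests, Berman et al. (2016b) proved a lower bound of order $\epsilon^{-5/4}$. We close this gap.

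Section 2 formulates the problem, and Section 3 defines the test and the selector. The results are stated in Section 4. Section 5 comments on computation, and Section 6 contains the proofs.

## 2. Shape conditions and the testing problem

Fix $d\ge2$, $r>0$ and $0<\lambda<R$. We use the rolling condition of Rodríguez-Casal and Saavedra-Nieves (2016).

$(R^r_\lambda)$ Every $x\in\partial S$ has a unit vector $\eta(x)$ such that $B_r(x+r\eta(x))\cap S=\emptyset$ and $B_\lambda[x-\lambda\eta(x)]\subset S$.

Let $\mathcal S$ be the class of nonempty compact sets $S\subset B_R[0]$ satisfying $(R^r_\lambda)$. As those authors prove, such sets are $r$-convex. The best radius for the hull is $r_0=\sup\{\gamma:C_\gamma(S)=S\}\in[r,\infty]$.

**Definition 2.1.** The *excess* of $S$ at radius $\gamma$, and its distance to $\gamma$-convexity, are
$$\Delta_\gamma(S)=\mu(C_\gamma(S)\setminus S),\qquad \Delta^*_\gamma(S)=\inf\{d_\mu(S,A):A\text{ is }\gamma\text{-convex}\}.$$

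Clearly $\Delta^*_\gamma\le\Delta_\gamma$. For fixed $r<\gamma'<\gamma<\infty$, we test
$$H_0:\ S\text{ is }\gamma\text{-convex}\qquad\text{against}\qquad H_1:\ S\in\mathcal S,\ \ \Delta_{\gamma'}(S)\ge\epsilon. \tag{1}$$

The margin between $\gamma'$ and $\gamma$ can be any fixed positive number. It corresponds to the shrinking factor mentioned above, and in general it cannot be removed from (1). Indeed, let $R\ge\gamma+2\lambda$. For small $t>0$, the excess at radius $\gamma$ of the ring $B_R[0]\setminus B_{\gamma-t}(0)$ is the volume of its whole hole. As $t\to0$, this ring becomes indistinguishable from a $\gamma$-convex one.

## 3. The test and the selection of the smoothing parameter

Let $n\ge3$. Form three disjoint subsamples $\mathcal X^1,\mathcal X^2,\mathcal X^3$ of size $n'=\lfloor n/3\rfloor$. Sample splitting was used for volume estimation by Gayraud (1997) and Arias-Castro et al. (2019). Put
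$$h=n^{-1/(d+1)},\qquad \delta_j=2^j\sqrt{\varepsilon_n},\qquad s_j=\delta_j/h\qquad(j\ge0),$$
$$\hat C=C_\gamma(\mathcal X^1\cup\mathcal X^2),\qquad \hat I=C_{\gamma/\log n}(\mathcal X^1)\subset\hat C.$$

Two points $y_1,y_2\in\mathcal X^2$ with $0<|y_1-y_2|<\gamma$ form an *exposed pair* if they lie on the boundary of an open ball of radius $\gamma/2$ that misses $\mathcal X^1$. This is a two-sample version of the edges of Edelsbrunner et al. (1983). Let $u$ be the unit vector pointing from their midpoint to the centre of that ball, taking the lexicographically first centre if there are several. Then $u\perp y_2-y_1$. Define the prism
$$\Pi(a,b)=\{y_1+\theta(y_2-y_1)-tu+v:\ 0\le\theta\le1,\ 0\le t\le a,\ |v|\le b,\ v\perp u,\ v\perp y_2-y_1\}.$$

For each $j\ge0$ with $\delta_j\le h$, the *window* $W_j$ is the part of $\hat C$ covered by the prisms $\Pi(\delta_j^2,\delta_j^2/h)$ of exposed pairs with $|y_1-y_2|\le2\delta_j$. We add the coarse window $W_{-1}=\hat C\setminus\hat I$. With $0/0=0$, let
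$$N_j=\#(\mathcal X^3\cap W_j),\qquad M_j=\#\big(\mathcal X^3\cap(W_j\cup\hat I)\big),\qquad p_j=\frac{\mu(W_j)}{\mu(W_j\cup\hat I)}.$$

**The test.** Given $\alpha\in(0,1)$, reject $H_0$ if, for some window, the $\mathrm{Bin}(M_j,p_j)$ distribution function at $N_j$ is at most $2^{-j-2}\alpha$.

An informal count explains the rate. The window $W_j$ should contain about $nh^2s_j^{3d-1}$ points. Dents of width $\delta_j$ and depth $\delta_j^2$, spread along the boundary, remove about $nh^2s_j^{3d+2}$ of them. The deficit matches the standard deviation when $\delta_j^2=\varepsilon_n$.

**The selector.** Fix $\nu\in(0,1)$ and a largest radius $r_M$. Let $\hat r_0$ be the largest of the radii $\nu^{i/2}r_M$, $i\ge0$, at which the test does not reject. It exists because $\hat C$ is finite for small $\gamma$. Set $r_n=\sqrt\nu\,\hat r_0$. This inversion follows Rodríguez-Casal and Saavedra-Nieves (2016).

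**Non-uniform samples.** Let $b_n=n^{-1/(d+2)}$. For $y\in\mathbb R^d$, let $y^*$ be a nearest point of $\mathcal X^1$, and put
$$\hat I_y=\hat I\cap B_{b_n}(y^*),\qquad \hat f(y)=\frac{\#(\mathcal X^2\cap\hat I_y)}{n'\mu(\hat I_y)}.$$
Extending a density estimate through the nearest observation is an idea of Aaron et al. (2017). The *modified test* uses $M_j=n'$ and $p_j=\min\{1,\int_{W_j}(\hat f-b_n\log n)_+\}$.

## 4. Main results

Constants in the statements may depend on all the fixed parameters, but not on $S$ or $n$.

**Theorem 4.1.** *Let the sample be uniform on $S$, and let $\alpha,\beta\in(0,1)$.*

*(a) For every $n\ge3$ and every compact $\gamma$-convex $S$ of positive volume, the test rejects with probability at most $\alpha$.*

*(b) For every $\gamma'<\gamma$ there are $L,n_0$ such that, if $n\ge n_0$, $S\in\mathcal S$ and $\Delta_{\gamma'}(S)\ge L\varepsilon_n$, the test rejects with probability at least $1-\beta$.*

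No test does better, even if it knows $r,\lambda,R$ and only has to accept convex sets.

**Theorem 4.2.** *Let $\gamma'>r$ and $\beta\in(0,1)$. There are $c>0$ and $n_0$ with the following property. For every test based on $n\ge n_0$ uniform observations, there are a convex $S_0\in\mathcal S$ and a set $S_1\in\mathcal S$ such that*
$$\Delta^*_{\gamma'}(S_1)\ge c\,\varepsilon_n\qquad\text{and}\qquad \mathbb P_{S_1}(\text{reject})\le\mathbb P_{S_0}(\text{reject})+\beta.$$

Thus $\varepsilon_n$ is the minimax separation rate of (1). The rate is unchanged if $\Delta_{\gamma'}$ is replaced by $\Delta^*_{\gamma'}$, or $H_0$ by convexity. For alternatives separated only from the convex sets, the lower bound still holds, but we do not claim a matching upper bound.

The next result shows that, among selectors that do not choose too small a radius, $r_n$ has the least possible order of excess.

**Theorem 4.3.** *Let the sample be uniform, and let $\nu r_M>r$ and $\alpha+\beta<1$. There are $L,c>0$ such that the following hold for $n$ large.*

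*(a) For every $S\in\mathcal S$,*
$$\mathbb P(r_n\ge\nu\min\{r_0,r_M\})\ge1-\alpha,\qquad \mathbb P(\Delta_{r_n}(S)\le L\varepsilon_n)\ge1-\beta.$$

*(b) If a selector $\tilde r$ satisfies the first inequality for every $S\in\mathcal S$, then $\mathbb P(\Delta_{\tilde r}(S)\ge c\varepsilon_n)\ge1-\alpha-\beta$ for some $S\in\mathcal S$.*

Uniformity is not needed for the rate.

**Theorem 4.4.** *Let the sample have a density $f$ with support $S\in\mathcal S$. Assume that, on $S$, $0<f_0\le f\le f_1$ and $f$ is Lipschitz with constant $f_2$. The modified test has level at most $\alpha+o(1)$, uniformly over such $f$ with $\gamma$-convex support, and it satisfies Theorem 4.1(b).*

The last result concerns labelled samples.

**Theorem 4.5.** *Suppose that $n$ independent uniform points of the unit cube are observed, together with their labels $\mathbf 1_S(X_i)$. For every $\beta\in(0,1)$ there is $c>0$ such that, for $n$ large and every test, there are a convex $S_0$ and a set $S_1$ at $d_\mu$-distance at least $c\,n^{-3/(d+2)}$ from every convex set with $\mathbb P_{S_1}(\text{reject})\le\mathbb P_{S_0}(\text{reject})+\beta$.*

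For $d=2$, this matches the upper bound of Berman et al. (2016a). Hence the sample complexity of testing convexity of planar figures with two-sided error is $\Theta(\epsilon^{-4/3})$.

## 5. Numerical aspects of the test

The only inputs are $\gamma$ and $\alpha$, and there are $O(\log n)$ windows. In the plane, exposure of a pair is decided by two nearest-neighbour queries, and the prisms are rectangles. The hulls can be computed as in Pateiro-López and Rodríguez-Casal (2010). The level in Theorem 4.1(a) is unaffected by the constants chosen for the prisms. We have not optimized these constants, and make no claim about power at moderate sample sizes.

## 6. Proofs

The letters $c,C$ denote positive constants, independent of $S$, $n$ and $L$, which may change between lines. All limits are uniform over $\mathcal S$.

Under $(R^r_\lambda)$, the boundary is a $C^1$ hypersurface whose normal is Lipschitz with constant $1/\min\{r,\lambda\}$, see Theorem 1 in Walther (1999). We use three standard consequences.

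- **(G1)** If $x$ is a point of $\partial S$ nearest to $y$, then $y-x$ is parallel to $\eta(x)$. Every point of $S$ lies in a closed ball of radius $\lambda$ contained in $S$.
- **(G2)** In a ball of constant radius around $x\in\partial S$, the set $S$ is the subgraph, in direction $\eta(x)$, of a function whose gradient is $C$-Lipschitz and vanishes at $x$.
- **(G3)** For $t\le R$, the $t$-neighbourhood of $\partial S$ has volume at most $Ct$.

### Proof of Theorem 4.1

Under $H_0$ we have $W_j\cup\hat I\subset\hat C\subset S$. Given $\mathcal X^1,\mathcal X^2$ and $M_j$, the count $N_j$ is therefore $\mathrm{Bin}(M_j,p_j)$. Since $\sum_{j\ge-1}2^{-j-2}=1$, part (a) follows.

Part (b) requires some preparation. Until the last step we only assume that the density lies between two positive constants on $S\in\mathcal S$. Note that
$$s_0=n^{-\frac{d-1}{(d+1)(3d+5)}},\qquad \varepsilon_n=h^2s_0^2,\qquad n\varepsilon_ns_0^{3d+3}=1. \tag{2}$$

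The first lemma is a variant of the unavoidable families of Pateiro-López and Rodríguez-Casal (2013). Put $\Lambda=5+4\gamma/\lambda$. Take a point $x$, a unit vector $\eta$, an orthonormal basis $\zeta_1,\dots,\zeta_{d-1}$ of $\eta^\perp$, and numbers $0<\rho\le\gamma$ and $T>0$. With $v$ ranging over the vectors of $\eta^\perp$ of norm at most $1/(4\sqrt d)$, let
$$Q=\{x+\rho Tv+\rho T^2w\eta:|w|\le1\},\qquad Q_i^\pm=\{x+\rho T(v\pm\zeta_i)-\rho T^2w\eta:\Lambda\le w\le2\Lambda\}.$$
We say that a set *$(\rho,T)$-guards* $(x,\eta)$ if it meets every $Q_i^\pm$.

**Lemma 6.1.** *There is $T_0>0$ such that the following hold for $T\le T_0$.*

*(a) If $F$ $(\rho,T)$-guards $(x,\eta)$, $B_\rho(o)\cap F=\emptyset$ and $y\in Q\cap B_\rho[o]$, then $|(o-y)/\rho-\eta|\le CT$.*

*(b) Let $x\in S$ be at distance $D$ from $\partial S$, and let $\eta$ be the normal at a nearest boundary point. Then every $Q_i^\pm\subset S$. Outside an event of probability $C\exp(-cn\rho^dT^{d+1})$, the set $\mathcal X^1$ $(\rho,T)$-guards $(x,\eta)$ and, if $D\ge C\rho T^2$, no open ball of radius $\rho$ missing $\mathcal X^1$ has $x$ in its closure.*

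*Proof.* (a) Rescale so that $\rho=1$, and write $o-y=u'+u_d\eta$ with $u'\perp\eta$. Choose $\pm\zeta_i$ with $\langle\pm\zeta_i,u'\rangle\ge|u'|/\sqrt d$, and take $X\in F\cap Q_i^\pm$. For $T$ small, $|X-y|\le2T$. From $|X-o|\ge1\ge|y-o|$ we get $|o-y|\ge1-2T$ and $\langle X-y,o-y\rangle\le2T^2$. Hence
$$\frac{T|u'|}{2\sqrt d}-wT^2u_d\le2T^2\quad\text{for some }w\in[4,2\Lambda+1].$$
This gives $|u'|\le CT$ and $u_d\ge-1/2$. As $|o-y|\ge1-2T$, it follows that $u_d\ge1-CT$.

(b) By the choice of $\Lambda$, the sets $Q_i^\pm$ lie in $B_{\lambda/2}[x-\lambda\eta/2]$. This ball lies in the inner rolling ball at the boundary point if $D\le\lambda$, and in $B_\lambda[x]\subset S$ otherwise.

If $D\ge C\rho T^2$, the sets $Q_i^\pm$ for $(x,-\eta)$ also lie in $S$. Indeed, when $D\le\lambda$ they are within $2\rho T$ of the normal line, at depth between $D/2$ and $D$, and hence inside the rolling ball. When $D>\lambda$ they are inside $B_\lambda[x]$.

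Each set has volume $c\rho^dT^{d+1}$, which gives the probability bound. If both directions are guarded, (a) excludes the ball. $\square$

**Lemma 6.2.** *$\mathbb E\mu(S\setminus\hat I)\le Ch^2\log n$, and $\mathbb E\mu(W_j)\le Ch^2s_j^{3d-1}$ for $j\ge0$.*

*Proof.* Let $\rho=\gamma/\log n$. By Lemma 6.1(b), a point at depth $D$ lies outside $\hat I$ with probability at most $C\exp(-cn\rho^d\min\{1,D/\rho\}^{(d+1)/2})$. Integration using (G3) gives the first bound.

Now fix $y_1,y_2\in S$ with $|y_1-y_2|\le2\delta_j$. Let $D,\eta$ belong to $y_1$ as in Lemma 6.1(b), and put
$$\tau=\sqrt D+|\langle y_2-y_1,\eta\rangle|/\delta_j\le C.$$
If both points lie on $\partial B_{\gamma/2}(o)$, then $\langle y_2-y_1,o-y_1\rangle=|y_2-y_1|^2/2$. For $h\le T\le T_0$, Lemma 6.1 therefore shows that exposure forces $\tau\le CT$, outside an event of probability $C\exp(-c(T/h)^{d+1})$. Taking $T$ to be a small multiple of $\tau$, the pair is exposed with probability at most $Ce^{-c\tau/h}$. This bound is trivial when that multiple is below $h$.

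Integrating over $y_2$, and then over $y_1$ using (G3), the expected number of such exposed pairs is at most $Cn^2(\delta_j^dh)h^2$. Each prism has volume at most $C\delta_j^{d+1}s_j^{d-2}$. The product is $Ch^2s_j^{3d-1}$. $\square$

The next lemma describes a bridge over a dent.

**Lemma 6.3.** *Let $0<\gamma_1<\gamma$ and $C_1\ge1$. There are $C_0\ge1$, $T_1\in(0,T_0]$ and $\epsilon\in(0,1/4)$ with the following property. Suppose that $x\in\partial S$, $\eta=\eta(x)$, $z\in S$ and $\ell=|z-x|>0$ satisfy*
$$\langle z-x,\eta\rangle\ge\ell^2/(2\gamma_1), \tag{3}$$
*and let $C_0\ell\le T\le T_1$. Put*
$$E_1=\{y\in S:|y-x|\le\epsilon\ell,\ |\langle y-x,\eta\rangle|\le\epsilon\ell^2\},$$
*and define $E_2$ with $z$ in place of $x$, keeping $\eta$. Both sets have volume at least $c\ell^{d+1}$.*

*For any $y_1\in E_1$, $y_2\in E_2$ and unit vector $u\perp y_2-y_1$ with $|u-\eta|\le C_1T$, there is a set $\mathcal T\subset B_\ell[x]\setminus S$ such that:*

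*(a) $\mathcal T\subset\Pi(\ell^2,\ell^2/T)$ and $\mu(\mathcal T)\ge c\ell^{d+1}(\ell/T)^{d-2}$;*

*(b) $\mathcal T\subset C_\gamma(F)$ whenever $F$ contains $y_1,y_2$ and $(\gamma,T)$-guards $(x,\eta)$.*

Since $|\langle y_2-y_1,\eta\rangle|\le C\ell^2$, the normalized projection $u_0$ of $\eta$ onto $(y_2-y_1)^\perp$ satisfies $|u_0-\eta|\le C\ell$. We always take $C_1$ large enough that $u=u_0$ is allowed.

*Proof.* The graph in (G2) has slope at most $C\ell$ within distance $2\ell$ of $x$. This gives the volumes of $E_1$ and $E_2$.

Define $\xi>0$ by $1/(2\gamma_1)=1/(2\gamma)+4\xi$. Let $\mathcal T$ consist of the points $y=\bar y-tu+v$, where $\bar y=y_1+\theta(y_2-y_1)$, $v$ is orthogonal to $u$ and $y_2-y_1$, and
$$\theta_0\le\theta\le2\theta_0,\qquad \frac1{2\gamma}+\xi\le\frac t{\theta\ell^2}\le\frac1{2\gamma}+2\xi,\qquad |v|\le\frac{\epsilon\ell^2}T.$$
We choose $\theta_0$, then $\epsilon$, and then $T_1$ sufficiently small. Part (a) is immediate.

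Moreover $|y-x|\le2\theta\ell\le\ell$, and (3) gives
$$\langle y-x,\eta\rangle\ge(2\xi\theta-2C_1\epsilon)\ell^2>\xi\theta\ell^2\ge|y-x|^2/(2r).$$
Thus $y\in B_r(x+r\eta)$, and so $y\notin S$. Also $\langle y-x,\eta\rangle\le C\ell^2$, so $y\in Q$ (with $\rho=\gamma$) if $C_0$ is large.

For (b), suppose that $y\in B_\gamma(o)$ and that this ball misses $F$. Since it misses $y_1$ and $y_2$,
$$|\bar y-o|^2\ge\gamma^2-\theta(1-\theta)|y_2-y_1|^2\ge\gamma^2-\theta\ell^2-C\epsilon\ell^2.$$
Lemma 6.1(a) gives $|(o-y)/\gamma-u|\le CT$. Expanding $\bar y-o=(y-o)+tu-v$, we obtain
$$|\bar y-o|^2\le\gamma^2-2\gamma t+C(T+\epsilon)\ell^2.$$
These two bounds contradict $2\gamma t\ge\theta\ell^2(1+2\gamma\xi)$. $\square$

We can now show that some window has a detectable part outside $S$. Write $e_j=\mu(W_j\setminus S)$.

**Proposition 6.4.** *For every $\Theta\ge1$ and $\beta>0$ there is $L$ such that, for $n$ large and $\Delta_{\gamma'}(S)\ge L\varepsilon_n$, with probability at least $1-\beta$ some window satisfies $e_j>0$ and*
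$$ne_j^2\ge\Theta(j+2)\mu(W_j),\qquad e_j\ge s_0^3\mu(W_j),\qquad \mu(\hat I\setminus W_j)\ge\mu(S)/2. \tag{4}$$

*Proof.* Constants here may depend on $\beta$, and we take $L\ge1$.

**Step 1: the coarse window.** For $n$ large, $\hat I\subset S$. By Lemma 6.2, $\mu(S\setminus\hat I)\le h^2\log^2n$ with probability tending to one. On this event $\mu(W_{-1})\le e_{-1}+h^2\log^2n$. By (2), the index $j=-1$ then satisfies (4) as soon as
$$e_{-1}=\mu(\hat C\setminus S)\ge\varepsilon_n(\log n)^{-C}. \tag{5}$$

**Step 2: large defects.** Fix $\gamma_1$ with $\max\{\gamma',\gamma/2\}<\gamma_1<\gamma$. For $x\in\partial S$, put
$$\ell(x)=\max\{|z-x|:z\in S\cap B_{\gamma_1}[x+\gamma_1\eta(x)]\}.$$
A maximizer $z$ satisfies (3). Let $\ell_0$ be a small constant, and suppose first that $\ell(x)>\ell_0$ for some $x$. Then
$$\gamma^2-|z-x-\gamma\eta|^2\ge(\gamma/\gamma_1-1)\ell_0^2,$$
so $B_{2a}(z)\subset B_\gamma(x+\gamma\eta)$ for a constant $a>0$.

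Take a small constant $T$. With probability tending to one, $\mathcal X^1$ meets $B_a(z)$ and $(\gamma,T)$-guards $(x,\eta)$. By Lemma 6.1(a), a ball of radius $\gamma$ that misses $\mathcal X^1$ and meets $Q$ would have its centre within $a$ of $x+\gamma\eta$. It would contain $B_a(z)$, which is impossible. So $Q\subset\hat C$ and $e_{-1}\ge\mu(Q\cap B_r(x+r\eta))\ge c$, which gives (5). From now on, assume $\ell(x)\le\ell_0$ for all $x$.

**Step 3: choice of a scale.** Let $y\in C_{\gamma'}(S)\setminus S$, and let $x$ be a nearest point of $S$. Then $y=x+t\eta$ with $0<t<\gamma'$.

Put $b=\ell(x)^2/(2r)\le\gamma_1-\gamma'$. By outer rolling, every $z\in S\cap B_{\gamma_1}[x+\gamma_1\eta]$ has $\langle z-x,\eta\rangle\le b$. The ball $B_{\gamma'}(x+(\gamma'+b)\eta)$ lies in $B_{\gamma_1}[x+\gamma_1\eta]$ and above height $b$, so it misses $S$. It cannot contain $y$, and therefore $t\le b$.

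Let $\Gamma_j$ be a maximal $5\delta_j$-separated subset of $\{x:\delta_j/2<\ell(x)\le\delta_j\}$. If $x$ belongs to the latter set, then $y$ is within $C\delta_j$ of a point of $\Gamma_j$, and within $C\delta_j^2$ of the tangent hyperplane there. Using (G3) for the points with $\ell(x)\le\delta_0/2$, we obtain
$$\Delta_{\gamma'}(S)\le C\varepsilon_n+C\sum_{j\ge0}\#\Gamma_j\,\delta_j^{d+1}.$$
For $L$ large there is thus a deterministic $j\le C\log n$ with
$$\#\Gamma_j\,\delta_j^{d+1}\ge cL\varepsilon_n/(j+1)^2. \tag{6}$$

**Step 4: pairs on the rims.** Apply Lemma 6.3 at each $x\in\Gamma_j$. The sets $E_1,E_2,\mathcal T$ belonging to different points are disjoint. Say that $x$ is *hit* if $\mathcal X^2$ meets both $E_1$ and $E_2$. This has probability at least $c\min\{1,s_j\}^{2d+2}$.

Fix a subset containing at least half of $\Gamma_j$. With probability tending to one, the number of its points that are hit is at least
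$$c\,\#\Gamma_j\min\{1,s_j\}^{2d+2}. \tag{7}$$
Indeed, the events are pairwise negatively correlated, because multinomial counts are negatively associated (Joag-Dev and Proschan, 1983). If $s_j\le\log n$, then (2) and (6) show that (7) is at least $s_0^{-(2d+2)}(\log n)^{-C}\to\infty$, and Chebyshev's inequality applies. If $s_j>\log n$, a union bound shows that all points are hit, since $\#\Gamma_j\le Cn^2$.

**Step 5: the case $s_j>1/\log n$.** Take $T=\max\{h\log n,C_0\delta_j\}$ and $u=u_0$. With probability tending to one, $\mathcal X^1$ $(\gamma,T)$-guards $(x,\eta(x))$ for every $x\in\Gamma_j$. Each hit then contributes volume at least $\delta_j^{d+1}(\log n)^{-C}$ to $\hat C\setminus S$. So (6) and (7) give (5).

**Step 6: the case $s_j\le1/\log n$.** We first find when the pairs are exposed. Let $y_1\in E_1$ and $y_2\in E_2$. Consider the ball of radius $\gamma/2$ through them whose centre lies in direction $u_0$ from their midpoint. Since $|u_0-\eta|\le C\delta_j$, its points satisfy
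$$\langle y-x,\eta\rangle\ge|y-x|^2/\gamma-C\delta_j|y-x|-C\delta_j^2.$$
By the definition of $\ell(x)$, every $y\in S$ with $|y-x|>\delta_j$ has $\langle y-x,\eta\rangle<|y-x|^2/(2\gamma_1)$. As $2\gamma_1>\gamma$, the ball meets $S$ only inside the slab
$$\{y:|y-x|\le C\delta_j,\ |\langle y-x,\eta\rangle|\le C\delta_j^2\}.$$

Take $T=\omega h$ with $\omega\ge1$. Call $x$ *good* if $\mathcal X^1$ misses this slab and $(\rho,T)$-guards $(x,\eta)$ for both $\rho=\gamma$ and $\rho=\gamma/2$. This fails with probability at most $Cs_j^{d+1}+C\exp(-c\omega^{d+1})$. For a large constant $\omega$, Markov's inequality shows that at least half of $\Gamma_j$ is good with probability at least $1-\beta/4$.

At a good point that is hit, the pair $y_1,y_2$ is exposed and $|y_1-y_2|\le2\delta_j$. By Lemma 6.1(a), the vector $u$ chosen by the test satisfies $|u-\eta|\le C_1T$ for a constant $C_1$. Lemma 6.3 then gives $\mathcal T\subset W_j\setminus S$. Goodness depends only on $\mathcal X^1$, so (6) and (7) yield
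$$e_j\ge cL\varepsilon_ns_j^{3d}/(j+1)^2.$$
By Lemma 6.2, $\mu(W_j)\le Ch^2s_j^{3d-1}$ with probability at least $1-\beta/4$. On these events, (2) gives
$$\frac{e_j}{\mu(W_j)}\ge cLs_0^3\frac{2^j}{(j+1)^2},\qquad \frac{ne_j^2}{\mu(W_j)}\ge cL^2\frac{2^{(3d+1)j}}{(j+1)^4}.$$
Since also $\mu(W_j)\to0$, (4) holds for $L$ large. $\square$

To finish, let the sample be uniform and take a window satisfying (4). With probability tending to one, $M_j\ge n'/4$. Given $\mathcal X^1,\mathcal X^2$ and $M_j$, the count $N_j$ is binomial with success probability
$$p'=\frac{\mu(W_j)-e_j}{\mu(W_j\cup\hat I)-e_j}.$$
The last inequality in (4) implies
$$p_j-p'\ge ce_j,\qquad p_j\le C\mu(W_j). \tag{8}$$
Thus $M_j(p_j-p')^2/p_j\ge c\Theta(j+2)$. By Chebyshev's inequality, $N_j\le M_j(p_j+p')/2$ except with probability $C/\Theta$. By Chernoff's bound, the $\mathrm{Bin}(M_j,p_j)$ distribution function at that value is at most $e^{-c\Theta(j+2)}$. For $\Theta$ large this is below $2^{-j-2}\alpha$. Applying Proposition 6.4 with $\beta/2$ proves (b). $\square$

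### Proof of Theorem 4.2

We dent a ball, as in Mammen and Tsybakov (1995), and give the dents amplitudes with matching moments, as in Lepski et al. (1999). Moment matching alone is not enough, because the likelihood jumps when the boundary crosses an observation. We therefore add random affine perturbations at every scale. They hide each dent from any two observations.

**Construction.** Put $m=d-1$ and $K=8d+10$. Let $\delta=o(h)$, and let $H=2^I$ be the largest power of two with $\delta H\le h$. Choose $\kappa,\tau>0$ such that
$$1/\gamma'+\tau<\kappa-1/R<1/r-\tau,\qquad 2\tau<\min\{1/R,\ 1/\lambda-1/R\}.$$
Fix three smooth functions on $\mathbb R^m$:

- $\varphi$ takes values in $[0,1]$, equals $1$ on $[-3,3]^m$, and has support in $(-4,4)^m$.
- $\chi$ is even, equals $1$ on $[-1,1]^m$, has support in $[-2,2]^m$, and has integral zero.
- $\psi$ has support in $(-\frac12,\frac12)^m$ and integral zero. Its Hessian has eigenvalues in $[-\tau,\kappa]$ and equals $\kappa\,\mathrm{Id}$ near the origin.

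To obtain $\psi$, start from $-\int_{|x|}^\infty\phi$, where $\phi\ge0$ is smooth, $\phi(t)=\kappa t$ near zero, $\phi=0$ beyond $1/4$, and $-\tau\le\phi'\le\kappa$. Since $\sup\phi$ can be arbitrarily small, a small bump with disjoint support cancels the integral.

Let $\pi_0$ be uniform on $K$ distinct points of $[0,\tau/\kappa]$. Lagrange interpolation gives a signed measure $\sigma$, with mass one at $1$ and otherwise supported on those points, that annihilates polynomials of degree less than $K$. By Taylor's formula,
$$\Big|\int g\,d\sigma\Big|\le C\sup_{[0,1]}|g^{(K)}|. \tag{9}$$
For small $p>0$, $\pi_1=\pi_0+p\sigma$ is a probability measure. Constants below do not depend on $p$.

Let $a_{i,k}$ be independent random affine functions on $\mathbb R^m$, whose coefficient vectors have a fixed smooth density $\varrho$ of compact support. Independently, let the $t_j$ be i.i.d. with law $\pi_0$ or $\pi_1$. Put $w_i=2^{-i/2}$ for $i<I$ and $w_I=1$, and define
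$$V(x)=-c_1H^2\varphi(x/H)+c_2\sum_{i=0}^Iw_i4^i\sum_k(a_{i,k}\chi)(2^{-i}x-k)+\sum_jt_j\psi(x-j).$$
The sums run over $k,j\in\mathbb Z^m$ with $|2^ik|_\infty\le H$ and $|j|_\infty\le H$.

At each level the supports have bounded overlap, and $\sum w_i\le C$. Choose $c_1$, and then $c_2$, small. For $n$ large, the following then hold:

- $-H^2\le V\le0$ and $|\nabla V|\le CH$.
- The first two terms together have Hessian of norm at most $\tau$.
- The derivatives of $V$ of each fixed order at least two are bounded by constants.
- $\int V$ is deterministic.

Pack a small fixed cube $[-c_3,c_3]^m$ with order $(\delta H)^{-m}$ disjoint blocks of side $8\delta H$. Independently, declare each block *active* with probability $1/2$. On an active block with centre $x_0$, put $v(x)=\delta^2V((x-x_0)/\delta)$, using an independent copy of $V$. Elsewhere put $v=0$. With $g_0(x)=\sqrt{R^2-|x|^2}$, let
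$$S=\{(x,y)\in B_R[0]:y\le g_0(x)+v(x)\}.$$

**Lemma 6.5.** *For $n$ large, $S\in\mathcal S$ always. Under $\pi_0$, $S$ is convex. Under $\pi_1$, $\Delta^*_{\gamma'}(S)\ge cp\delta^2$ with probability tending to one.*

*Proof.* Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $0$ for $y\le0$ and to $1$ for $y\ge R/2$. Then $S=\{G\le0\}$, where
$$G(x,y)=\frac{|x|^2+(y-\vartheta(y)v(x))^2-R^2}{2R}.$$
Both $v$ and $\nabla v$ tend uniformly to zero. Hence $|\nabla G|=1+o(1)$ on $\partial S$ and, on $B_R[0]$,
$$D^2G=\frac{\mathrm{Id}}R-\frac{y\vartheta(y)}R\,(D^2v\oplus0)+o(1).$$
The eigenvalues of $D^2v$ lie in $[-2\tau,\kappa+\tau]$, so those of $D^2G$ lie in a compact subinterval of $(-1/r,1/\lambda)$.

Let $z_0\in\partial S$ have normal $\eta$. Taylor's formula gives $\langle z-z_0,\eta\rangle\le|z-z_0|^2/(2r)$ for $z\in S$, and $\langle z-z_0,\eta\rangle\ge-|z-z_0|^2/(2\lambda)$ for $z\in\partial S$. These imply $(R^r_\lambda)$. Under $\pi_0$ we have $D^2v\le2\tau\,\mathrm{Id}$, so $G$ is convex on the ball and $S$ is convex.

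Under $\pi_1$, by the law of large numbers, at least $cp\delta^{-m}$ bumps in active blocks have $t_j=1$, with probability tending to one. Within $c\delta$ of the centre of such a bump, $D^2v\ge(\kappa-\tau)\mathrm{Id}$. For $c_3$ small, two boundary points there at distance $\ell\asymp\delta$ satisfy (3) with a constant $\gamma_1<\gamma'$.

Apply Lemma 6.3 with $\gamma'$ in place of $\gamma$ and $T=C_0\ell$. A $\gamma'$-convex set either misses one of the subsets $Q_i^\pm,E_1,E_2$ of $S$, or contains a set $\mathcal T$ disjoint from $S$. In both cases it differs from $S$ by volume at least $c\delta^{d+1}$ within $C\delta$ of the bump. These neighbourhoods have bounded overlap, so summing proves the claim. $\square$

Now fix one bump $j$, and write $t=t_j$ and $\psi_j=\psi(\cdot-j)$. For each $i$, let $k_i$ be a lattice point nearest to $2^{-i}j$, and put $a_i=a_{i,k_i}$. The cutoff $\chi(2^{-i}x-k_i)$ equals $1$ on the support of $\psi_j$ and vanishes outside
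$$\Omega_i=j+[-3\cdot2^i,3\cdot2^i]^m.$$

**Lemma 6.6.** *Fix $x_1,x_2\in\Omega_i$ and all variables except $a_i$ and $t$. Let $\Psi$ be a measurable function of $(V(x_1),V(x_2))$, with $|\Psi|\le M$ for $a_i$ in the support of $\varrho$ and $t\in[0,1]$. Then*
$$\Big|\int\mathbb E_{a_i}\Psi\ \sigma(dt)\Big|\le CM2^{-iK/2}.$$

*Proof.* Some affine function of slope at most $\|\nabla\psi\|_\infty$ agrees with $\psi_j$ at $x_1$ and $x_2$. It still agrees there after multiplication by the cutoff. Hence $\Psi$ depends on $(a_i,t)$ only through $a_i+ta^*$, for an affine function $a^*$ whose coefficients are at most $C2^i/(w_i4^i)\le C2^{-i/2}$. The sum $a_i+ta^*$ has density $\varrho(\cdot-ta^*)$, whose $K$th derivative in $t$ has $L^1$ norm at most $C2^{-iK/2}$. Apply (9). $\square$

The following estimate determines the exponent.

**Lemma 6.7.** *Let $q\asymp H^{-(d+1)}$. Fix a possible realization $V'$ of $V$, and fix all amplitudes in $V$ other than $t$. Then, averaging over the affine functions in $V$,*
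$$\Big|\int\mathbb E\exp(-q\|V-V'\|_1)\,\sigma(dt)\Big|\le Cq^4.$$

*Proof.* Write $V-V'=Z+t\psi_j$, and put $A=1+|Z(j)|^{1/2}+|\nabla Z(j)|\le CH$. Because of the term containing $a_I$, the vector $(Z(j),\nabla Z(j))$ has density at most $CH^{-(d+1)}$. Therefore
$$\mathbb P(A\le s)\le Cqs^{d+1}. \tag{10}$$

**Step 1: expansion by scales.** Let $J=q\|Z+t\psi_j\|_1$ and $J_i=q\int_{\Omega_i}|Z+t\psi_j|$. Since $D^2Z$ is bounded,
$$J_i\le Cq(A+2^i)^{d+1}.$$
Let $P_l$ be the Taylor polynomial of $e^{-z}$ of degree $l$. Put $F_i=e^{-(J-J_i)}P_2(J_i)$ for $0\le i\le I$, together with $F_{-1}=e^{-J}$ and $F_{I+1}=0$. Then
$$e^{-J}=\sum_{i=-1}^IU_i,\qquad U_i=F_i-F_{i+1}.$$
Here $U_{-1}=e^{-(J-J_0)}(e^{-J_0}-P_2(J_0))$. For $0\le i<I$, writing $y=J_{i+1}-J_i$,
$$U_i=e^{-(J-J_{i+1})}\sum_{l=0}^2\frac{(-J_i)^l}{l!}\big(e^{-y}-P_{2-l}(y)\big).$$
Consequently, for $0\le i\le I$,
$$U_i=\sum_{l=0}^2c_{i,l}J_i^l,\qquad |c_{i,l}|\le C\big(q(A+2^i)^{d+1}\big)^{3-l}, \tag{11}$$
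where $c_{i,l}$ depends on neither $t$ nor $a_i$. For $i=I$ this uses $q2^{I(d+1)}\asymp1$.

**Step 2: large $A$.** We claim that, if $A$ exceeds a constant $A_0$,
$$|\partial_t^lJ_i|\le CqA^{1-l},\qquad 1\le l\le K. \tag{12}$$
Put $Y=Z+t\psi_j$. If $|\nabla Z(j)|<A/3$, then $|Z(j)|\ge A^2/4$. So $Y$ has constant sign on the unit cube centred at $j$, and $J_i$ does not depend on $t$.

Otherwise, some directional derivative $\partial Y$ is at least $A/4$ on that cube. Approximate $|\cdot|$ uniformly by smooth functions $\phi$ with $|\phi'|\le1$, and let $\mathcal Dg=-\partial(g/\partial Y)$. Integration by parts gives
$$\partial_t^l\int_{\Omega_i}\phi(Y)=\int\psi_j^l\,\phi^{(l)}(Y)=\int\phi'(Y)\,\mathcal D^{l-1}(\psi_j^l).$$
The function $1/\partial Y$ and its derivatives are $O(1/A)$, so the last integral is $O(A^{1-l})$. Using this for $l\le K+1$ and passing to the limit proves (12).

Let $i_+=\max\{i,0\}$, and suppose $A\ge A_02^{i_+}$. As a function of $J_{i_+}$, the term $U_i$ has $l$th derivative at most $C(qA^{d+1})^{\max\{3-l,0\}}$. The chain rule, (12) and $qA\le C$ give
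$$|\partial_t^KU_i|\le C\sum_{l=1}^K(qA^{d+1})^{\max\{3-l,0\}}q^lA^{l-K}\le Cq^3A^{3(d+1)-K}.$$
By (9), (10) and summation over dyadic ranges of $A$,
$$\mathbb E\Big[\Big|\int U_i\,d\sigma\Big|\,\mathbf 1\{A\ge A_02^{i_+}\}\Big]\le Cq^42^{-i}. \tag{13}$$

**Step 3: small $A$.** On $\{A<A_0\}$ we have $|U_{-1}|\le J_0^3\le Cq^3$. By (10), this contributes at most $Cq^4$.

For $i\ge0$, let $A^{(i)}$ be the value of $A$ when $a_i$ is set to zero, so that $|A-A^{(i)}|\le C2^i$. Consider the event $\mathcal E_i=\{A^{(i)}\le C_22^i\}$, which depends on neither $a_i$ nor $t$. For $C_2$ large, its complement is covered by (13).

On $\mathcal E_i$ we have $A\le C2^i$. Hence $\mathbb P(\mathcal E_i)\le Cq2^{i(d+1)}$ and, on this event, $|Y|\le C4^i$ throughout $\Omega_i$. For $l\le2$, the power $J_i^l$ is an integral of functions of at most two values of $V$ in $\Omega_i$. Lemma 6.6 and (11) therefore give
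$$\Big|\int\mathbb E[U_i\mathbf 1_{\mathcal E_i}]\,d\sigma\Big|\le C\big(q2^{i(d+1)}\big)^42^{-iK/2}=Cq^42^{-i}.$$
Summing over $i$ completes the proof. $\square$

**Comparison of the two priors.** Take $\delta=\sqrt{\varepsilon_n}$. Observe a Poisson process of intensity $4n/\mu(B_R[0])$ on $S$. With probability tending to one it has at least $n$ points, and $n$ of them chosen at random form a uniform sample. It thus suffices to compare the Poisson laws. The blocks are independent under each prior.

In one block, use the coordinates $((x-x_0)/\delta,(y-g_0(x))/\delta^2)$. Only the band $\mathcal B=[-4H,4H]^m\times[-H^2,0]$ is informative. The intensity becomes $q\asymp n\delta^{d+1}\asymp H^{-(d+1)}$, so $q\mu(\mathcal B)\le C$.

Let $\mathbb E_*$ refer to the Poisson process on the whole band, and let $N$ be its number of points. The process below $V$ has likelihood ratio
$$\mathcal L_V=e^{-q\int V}\,\mathbf 1\{\text{all points lie below }V\}.$$
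Let $\bar{\mathcal L}_0$ and $\bar{\mathcal L}_1$ be its means under the two priors. The laws of the block have densities $(1+\bar{\mathcal L}_0)/2$ and $(1+\bar{\mathcal L}_1)/2$. Their chi-square divergence is therefore at most $\mathbb E_*(\bar{\mathcal L}_1-\bar{\mathcal L}_0)^2$.

Changing the laws of the amplitudes one at a time gives $\bar{\mathcal L}_1-\bar{\mathcal L}_0=p\sum_jD_j$. Here $D_j$ integrates $\mathcal L_V$ against $\sigma$ in $t_j$ and against probability measures in the other variables. Since $\int V$ is deterministic, $D_j=0$ unless some point has its horizontal coordinate in the support of $\psi_j$. So at most $N$ terms are nonzero, and
$$\Big(\sum_jD_j\Big)^2\le2^N\sum_jD_j^2.$$

The identity $2\min\{V,V'\}=V+V'-|V-V'|$ and the Poisson generating function give
$$\mathbb E_*[2^N\mathcal L_V\mathcal L_{V'}]=e^{q\mu(\mathcal B)}\exp(-q\|V-V'\|_1).$$
By Lemma 6.7, $\mathbb E_*[2^ND_j^2]\le Cq^4$. Each block thus has divergence at most $Cp^2H^mq^4$, and the whole process has divergence at most
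$$\exp(Cp^2\delta^{-m}q^4)-1\le\exp(Cp^2n^4\delta^{3d+5})-1=e^{Cp^2}-1.$$
For $p$ small, the total variation distance is at most $\beta/2$. Averaging the rejection probability over the two priors and using Lemma 6.5 yields $S_0$ and $S_1$. $\square$

### Proof of Theorem 4.3

Put $\rho=\min\{r_0,r_M\}$. The grid contains a radius in $[\sqrt\nu\rho,\rho)$, and $H_0$ holds at that radius. Theorem 4.1(a) gives the first inequality.

Only finitely many grid radii $\gamma$ satisfy $\sqrt\nu\gamma>r$, and $\Delta_{\sqrt\nu\gamma}(S)=0$ for the others. Apply Theorem 4.1(b) to each of them with $\gamma'=\sqrt\nu\gamma$, and take a union bound. This proves (a).

For (b), apply Theorem 4.2 with $\gamma'=\nu r_M$ to the test that rejects when $\tilde r<\nu r_M$. Under $S_1$ we have $\tilde r\ge\nu r_M$ with probability at least $1-\alpha-\beta$. On that event, $\Delta_{\tilde r}(S_1)\ge\Delta^*_{\nu r_M}(S_1)\ge c\varepsilon_n$. $\square$

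### Proof of Theorem 4.4

By (G1) and a covering argument, with probability tending to one every ball of radius $b_n/16$ centred in $S$ meets $\mathcal X^1$. Then $\hat I$ contains every $y$ with $B_{b_n/8}(y)\subset S$. By (G1) again, each $\hat I_y$ contains a ball of radius $b_n/4$. Also $\hat I_y\subset S$ for $n$ large.

There are at most $n$ different sets $\hat I_y$. Bernstein's inequality and the Lipschitz condition give $\sup_y|\hat f(y)-f(y^*)|\le Cb_n\sqrt{\log n}$ with probability tending to one. On this event, $g=(\hat f-b_n\log n)_+$ satisfies
$$f-2b_n\log n\le g\le f\ \text{ on }S,\qquad f_0/2\le g\le f_1\ \text{ everywhere}.$$

Given the first two subsamples, $N_j$ is $\mathrm{Bin}(n',p')$ with $p'=\int_{W_j}f$. Under $H_0$ we have $p'\ge p_j$, which gives the level.

Under the alternative, take a window satisfying (4). Since $3(d-1)(d+2)<(d+1)(3d+5)$, we have $b_n\log n=o(s_0^3)$. Therefore
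$$\int_{W_j}g-p'\ge f_0e_j/2-2b_n(\log n)\,\mu(W_j)\ge ce_j.$$
Also $1-p'\ge f_0\mu(\hat I\setminus W_j)\ge c$. So (8) holds, and the proof ends as for Theorem 4.1(b). $\square$

### Proof of Theorem 4.5

Centre the cube at the origin. Use the construction of Theorem 4.2 with $R=1/2$, any admissible $r,\lambda,\gamma'$, and $\delta=n^{-3/(2d+4)}=o(h)$. Put $q=n\delta^{d+1}$. Lemma 6.5 gives the required distance from convex sets.

Change the laws of the amplitudes one at a time. The two mean rejection probabilities then differ by $p$ times a sum of $O(\delta^{-m})$ terms of the form $\int\mathbb P(\text{reject}\mid t_j=t)\,\sigma(dt)$. We bound one term, assuming that its block is active, since otherwise $t$ has no effect.

Let $V_i$ be $V$ with $t=0$ and $a_0=\dots=a_i=0$. Then $|V-V_i|\le C4^i$, and this difference vanishes outside $\Omega_i$. In block coordinates, and for $C_3$ large, the bands
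$$\mathcal B_i=\{(x,y):x\in\Omega_i,\ |y-V_i(x)|\le C_34^i\}$$
increase with $i$. Labels outside $\mathcal B_i$ depend on neither $t$ nor $a_i$.

Let $n_i$ be the number of sample points in $\mathcal B_i$, and set $n_{I+1}=\infty$. The events $\{n_0\ge3\}$ and $\{n_i\le2<n_{i+1}\}$, $0\le i\le I$, form a partition that does not depend on $t$.

The first event has probability at most $Cq^3$. The event with index $i$ has probability at most $C(q2^{i(d+1)})^3$, a bound that is trivial for $i=I$, and it does not depend on $a_i$. On it, once the locations and the other variables are fixed, the decision depends on at most two values of $V$ in $\Omega_i$. By Lemma 6.6, the term is at most
$$Cq^3+C\sum_{i=0}^I\big(q2^{i(d+1)}\big)^32^{-iK/2}\le Cq^3$$
in absolute value. The total difference is thus at most $Cp\delta^{-m}q^3=Cp$. Choosing $p$ small finishes the proof. $\square$

## References

Aaron, C., Cholaquidis, A., Fraiman, R. (2017). A generalization of the maximal-spacings in several dimensions and a convexity test. *Extremes* 20, 605–634.

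Arias-Castro, E., Pateiro-López, B., Rodríguez-Casal, A. (2019). Minimax estimation of the volume of a set under the rolling ball condition. *J. Amer. Statist. Assoc.* 114, 1162–1173.

Berman, P., Murzabulatov, M., Raskhodnikova, S. (2016a). Testing convexity of figures under the uniform distribution. *SoCG 2016*, LIPIcs 51, article 17.

Berman, P., Murzabulatov, M., Raskhodnikova, S. (2016b). The power and limitations of uniform samples in testing properties of figures. *FSTTCS 2016*, LIPIcs 65, article 45.

Berrendero, J. R., Cuevas, A., Pateiro-López, B. (2012). A multivariate uniformity test for the case of unknown support. *Stat. Comput.* 22, 259–271.

Delicado, P., Hernández, A., Lugosi, G. (2014). Data-based decision rules about the convexity of the support of a distribution. *Electron. J. Stat.* 8, 96–129.

Devroye, L., Wise, G. L. (1980). Detection of abnormal behavior via nonparametric estimation of the support. *SIAM J. Appl. Math.* 38, 480–488.

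Edelsbrunner, H., Kirkpatrick, D., Seidel, R. (1983). On the shape of a set of points in the plane. *IEEE Trans. Inform. Theory* 29, 551–559.

Gayraud, G. (1997). Estimation of functionals of density support. *Math. Methods Statist.* 6, 26–46.

Janson, S. (1987). Maximal spacings in several dimensions. *Ann. Probab.* 15, 274–280.

Joag-Dev, K., Proschan, F. (1983). Negative association of random variables with applications. *Ann. Statist.* 11, 286–295.

Juditsky, A., Nemirovski, A. (2002). On nonparametric tests of positivity/monotonicity/convexity. *Ann. Statist.* 30, 498–527.

Lepski, O., Nemirovski, A., Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113, 221–253.

Mammen, E., Tsybakov, A. B. (1995). Asymptotical minimax recovery of sets with smooth boundaries. *Ann. Statist.* 23, 502–524.

Pateiro-López, B., Rodríguez-Casal, A. (2010). Generalizing the convex hull of a sample: the R package alphahull. *J. Stat. Softw.* 34(5).

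Pateiro-López, B., Rodríguez-Casal, A. (2013). Recovering the shape of a point cloud in the plane. *TEST* 22, 19–45.

Rodríguez-Casal, A. (2007). Set estimation under convexity type assumptions. *Ann. Inst. H. Poincaré Probab. Statist.* 43, 763–774.

Rodríguez-Casal, A., Saavedra-Nieves, P. (2016). A fully data-driven method for estimating the shape of a point cloud. *ESAIM Probab. Stat.* 20, 332–348. arXiv:1404.7397.

Rodríguez-Casal, A., Saavedra-Nieves, P. (2019). Extent of occurrence reconstruction using a new data-driven support estimator. arXiv:1907.08627.

Walther, G. (1999). On a generalization of Blaschke's rolling theorem and the smoothing of surfaces. *Math. Methods Appl. Sci.* 22, 301–316.
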